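\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
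\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Generically stable groups and N\'eron models]{Generically stable groups and N\'eron models over arbitrary valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a smooth connected algebraic group over a valued field $F$ with valuation ring $R$. We show that the smooth models of $G$ over $R$ with connected fibers correspond to the Zariski dense connected generically stable definable subgroups of $G$ that satisfy a descent condition. For an Abelian variety over an algebraically closed $F$, the largest such subgroup corresponds to a semi-abelian scheme. This answers questions of Halevi.

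We use the correspondence to give a necessary and sufficient condition for a commutative $G$ to have a N\'eron model over $R$. No hypothesis is made on the valuation ring.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be an Abelian variety over a non-trivially valued field $F$, with valuation ring $R$ and maximal ideal $\m$. By a \emph{model} of $A$, or of any smooth connected algebraic group $G$ over $F$, we mean a smooth separated group scheme $\cG$ of finite presentation over $R$, with connected fibers, together with an isomorphism $\cG_F\cong G$. A \emph{N\'eron model} of $G$ is a smooth separated $R$-scheme $\cN$ with generic fiber $G$ such that, for every smooth $R$-scheme $\cX$, every morphism $\cX_F\to G$ extends to $\cX\to\cN$. We do not ask that $\cN$ be quasi-compact, so these are the lft-models of \cite[Chapter 10]{BLR}. If $R$ is a discrete valuation ring then $A$ has a N\'eron model, whose identity component is the largest model of $A$.

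For general $R$, Halevi \cite{Hal} proposed to build models from the generically stable groups of Hrushovski and Rideau-Kikuchi \cite{HR}. He obtained a model of every elliptic curve when $F$ is perfect, henselian and defectless with perfect residue field. In residue characteristic other than $2,3$ he showed, by computing with Weierstrass equations, that over $F^{alg}$ all infinite connected generically stable subgroups of the curve come from models. In higher dimension his results depend on a finite generation hypothesis. He asked whether it holds for generically stable Abelian varieties and, more generally, for the maximal generically stable subgroup of any Abelian variety.

More recently, Kaib and Werner \cite{KW} considered henselian $R$ whose residue fields at all non-zero primes are algebraically closed. They proved that a semi-abelian variety acquires semi-abelian reduction over a finite separable extension, and that it has a N\'eron model once it does. They describe this as a partial answer to the existence problem for N\'eron models over arbitrary valuation rings.

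In this paper we extend Halevi's correspondence to all algebraic groups over all valued fields, and use it to solve the existence problem. We work in a large saturated algebraically closed valued field $\KK\supseteq F$ with valuation ring $\cO$. A Zariski dense type $p$ over $\KK$ on a variety $X$ gives a valuation $\val_p$ on $\KK(X)$. We call $p$ \emph{split over $F$} if every finite dimensional $F$-subspace of $F(X)$ has a basis $(f_i)$ such that $\val_p(\sum a_if_i)=\min\val(a_i)$ for all $a_i\in\KK$. If $F$ is algebraically closed, every $F$-definable generically stable type is split. If $F$ is henselian, the generic types below are split exactly when they are $F$-definable and finitely satisfiable in the maximal unramified extension of $F$ (Proposition \ref{P:henselian}).

\begin{theorem*}[Theorem \ref{T:dictionary}, Corollary \ref{C:extend}, Theorems \ref{T:abelian} and \ref{T:elliptic}]
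Let $G$ be a smooth connected algebraic group over $F$.
\begin{enumerate}
\item $G$ has a model. The map $\cG\mapsto\cG(\cO)$ is a bijection from the isomorphism classes of models onto the Zariski dense connected generically stable definable subgroups of $G$ whose generic type is split over $F$. A model is an Abelian scheme if and only if $\cG(\cO)=G$.
\item If $F$ is algebraically closed and $G$ is an Abelian variety, then the largest connected generically stable subgroup corresponds to a semi-abelian scheme. In particular, $G$ is generically stable if and only if it has good reduction.
\item If moreover $G$ is an elliptic curve, then its models form a chain indexed by the non-negative elements of the value group, in every residue characteristic.
\end{enumerate}
\end{theorem*}

For the second theorem let $R^{sh}$ be the strict henselization of $R$ and put
\[\fq=\bigcap_n\m^n,\qquad \widetilde R=\varprojlim_n R^{sh}/\m^nR^{sh},\qquad \widetilde F=\Frac\widetilde R.\]
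If $\m$ is not principal, then $\fq=\m$ and $\widetilde F$ is the separable closure of the residue field.

\begin{theorem*}[Theorem \ref{T:neron}, Theorem \ref{T:neron abelian}]
Let $G$ be a smooth connected commutative algebraic group over $F$. The following are equivalent:
\begin{enumerate}
\item $G$ has a N\'eron model over $R$.
\item $G$ has a largest model.
\item $G$ has a model $\cG$ such that $\cG_{\widetilde F}$ has no subgroup isomorphic to $\Ga$.
\end{enumerate}
An Abelian variety with semi-abelian reduction over $R_\fq$ has a N\'eron model over $R$. The converse holds if the residue field of $R_\fq$ is perfect.
\end{theorem*}

For a discrete valuation ring, the equivalence of (1) and (3) is the criterion of Bosch, L\"utkebohmert and Raynaud \cite[Theorem 10.2/2]{BLR}, which we use as an input. A semi-abelian scheme satisfies (3), so the existence theorem of \cite{KW} holds without its hypotheses on $R$. We also obtain N\'eron models in cases of additive reduction, and we determine when they fail to exist. For instance, if the value group is densely ordered and the residue field is perfect, then an Abelian variety has a N\'eron model if and only if it has semi-abelian reduction.

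Both theorems rest on the following result, which identifies Halevi's finite generation hypothesis.

\begin{proposition*}[Proposition \ref{P:finite}]
Let $p$ be a Zariski dense type on a variety $X$ over $F$, split over $F$. Then $p$ is strongly stably dominated if and only if $\{f\in F[V]:\val_p(f)\geq0\}$ is a finitely generated $R$-algebra for some non-empty affine open $V\subseteq X$. In that case $V$ can be chosen so that this algebra is smooth, with geometrically integral fibers.
\end{proposition*}

Being split and being strongly stably dominated both pass to images. Hence the subgroup of a commutative group generated by a pointed smooth $R$-scheme comes from a model (Proposition \ref{P:generate}). This takes the place of N\'eron's smoothening process.

\section{Preliminaries and notation}

\subsection*{Valued fields}
We keep the notation of the introduction. The residue field and value group of $F$ are $k$ and $\Gamma_F$, and those of $\KK$ are $\bk$ and $\Gamma$. We view $R^{sh}$ inside $\cO$ and write $F^{sh}$ for its fraction field. The residue field at a prime $\fp$ is $\kappa(\fp)$. If $\m=\pi R$ is principal, then $R_\fq=R[1/\pi]$, the ring $R/\fq$ is a discrete valuation ring, and $\widetilde R$ is a complete discrete valuation ring with separably closed residue field. In all cases $\kappa(\fq)\subseteq\widetilde F$.

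Varieties are geometrically integral, and algebraic groups are smooth and connected. We identify a variety with its set of $\KK$-points. Types are global types in the theory ACVF; see \cite{HHM,HL}. An invariant type is generically stable if and only if it is orthogonal to $\Gamma$, and it is then definable. By quantifier elimination, a Zariski dense type $p$ on $X$ is determined by $\val_p$. If $p$ is generically stable, it is \emph{strongly stably dominated} when the residue field of $\val_p$ has transcendence degree $\dim X$ over $\bk$ \cite[Proposition 8.1.2]{HL}. For an affine open $V\subseteq X$ we write, as in \cite{Hal},
\[F[V]^p=\{f\in F[V]:\val_p(f)\geq 0\}.\]

A tuple $(f_i)$ in $\KK(X)$ is \emph{orthonormal} if $\val_p(\sum a_if_i)=\min\val(a_i)$ for all $a_i\in\KK$. Thus $p$ is split over $F$ when every finite dimensional $F$-subspace of $F(X)$ has an orthonormal basis. A split type is $F$-definable and orthogonal to $\Gamma$.

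\begin{fact}\label{F:orthonormal}
If $F$ is algebraically closed, every Zariski dense $F$-definable generically stable type is split over $F$.
\end{fact}
\begin{proof}
Over a maximally complete model containing $F$, a finite dimensional subspace has a separated basis \cite[Proposition 12.1]{HHM}. By orthogonality to $\Gamma$ it can be scaled to have values $0$. Since the type is definable, the existence of an orthonormal basis of a given subspace is a first order statement over $F$, and model completeness applies.
\end{proof}

\begin{remark}\label{R:images}
Let $f:X\to Y$ be a dominant morphism of varieties over $F$. If $p$ is split over $F$, then so is $f_*p$, since $\val_{f_*p}$ is a restriction of $\val_p$. If $p$ is strongly stably dominated, then so is $f_*p$, since the residue extension of $\KK(X)/\KK(Y)$ has transcendence degree at most $\dim X-\dim Y$.
\end{remark}

\subsection*{Generically stable groups}
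A type-definable subgroup $H$ of an algebraic group $G$ is \emph{connected generically stable} if some generically stable type $p$ concentrated on $H$ is invariant under left translation by $H$. This $p$ is unique and is called the generic type of $H$. It is also invariant under right translation, and $H=\Stab(p)$ \cite[Section 3]{HR}.

\begin{fact}\label{F:groups}
\begin{enumerate}
\item \cite[Lemma 2.13]{HHS} If $H$ as above is definable, its generic type is strongly stably dominated.
\item \cite[Lemma 5.1]{HR} Let $G$ be commutative and let $p$ be a strongly stably dominated type on $G$. For some $N\geq1$, the image of $p^{\otimes 2N}$ under the alternating sum $G^{2N}\to G$ is the generic type of a connected generically stable type-definable subgroup $H$, and $p$ concentrates on a coset of $H$.
\item \cite[Corollary 6.19]{HR} An Abelian variety has a largest connected generically stable type-definable subgroup, and this subgroup is definable.
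\end{enumerate}
\end{fact}

\subsection*{Schemes over valuation rings}
Torsion-free $R$-modules are flat, and they are free if finitely generated. Flat $R$-algebras of finite type are finitely presented \cite{Nag}. We use the limit arguments of \cite[\S\S8--9]{EGA} freely.

\begin{definition}
An \emph{$R$-variety} is a smooth separated $R$-scheme $\cX$ of finite presentation all of whose fibers are geometrically integral. We write $X$ for its generic fiber and $\eta$ for the generic point of its special fiber.
\end{definition}

Models are $R$-varieties. An $R$-variety is integral, and $\cX(\cO)$ is a definable subset of $X$. A quasi-compact open neighborhood of $\eta$ meets every fiber, by flatness, so it is again an $R$-variety. It is \emph{$R$-dense}, that is, schematically dense after every base change \cite[11.10.10]{EGA}.

\begin{fact}\label{F:geometry}
\begin{enumerate}
\item \cite[Tag 0ASJ]{Stacks} A local ring of an \'etale $R$-algebra at a prime above $\m$ is a valuation ring with value group $\Gamma_F$. Applying this to the Gauss valuation ring $R[t]_{\m[t]}$, the same holds for the local ring of a smooth $R$-scheme at a generic point of its special fiber.
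\item \cite[9.7.12 and 15.6.5]{EGA} Let $\cX$ be smooth, separated and of finite presentation over $R$, with a section $e$. The union $\cX^0$ of the connected components of the fibers that meet $e$ is open and quasi-compact. It is an $R$-variety, and its formation commutes with base change.
\item \cite[Theorem 6.6/1]{BLR} Let $\cX$ be an $R$-variety with an associative $R$-rational multiplication such that $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are isomorphisms between $R$-dense open subschemes of $\cX^2$. Then an $R$-dense open subscheme of $\cX$ embeds, compatibly with multiplication, as an $R$-dense open subscheme of a smooth separated group scheme of finite presentation. This group scheme is unique. The same holds over a field.
\end{enumerate}
\end{fact}

By (1), a non-zero rational function on an $R$-variety is a constant multiple of a unit near $\eta$. So by shrinking around $\eta$ we can move the generic fiber into any given dense open subset of $X$.

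\begin{fact}[Weil's extension theorem]\label{F:weil}
Let $\cX$ be an $R$-variety and $\cG$ a model of $G$. A morphism $f:X\to G$ that extends to a neighborhood of $\eta$ extends to a morphism $\cX\to\cG$.
\end{fact}
\begin{proof}
The morphism is defined on a quasi-compact open $\cU$ containing $\eta$ and $\cX[1/a]$, for some non-zero $a\in R$. Descend these data to a normal finitely generated subring of $R$, large enough that the fibers of $\cX$ are still geometrically integral and all meet $\cU$. Now $\cU$ contains the generic fiber and is dense in every fiber, so it contains all points of codimension at most one. The result follows from \cite[Theorem 4.4/1]{BLR}, which is the theorem over a normal noetherian base.
\end{proof}

\section{Types coming from smooth schemes}
In this section we attach a type to every $R$-variety and determine which types arise.

\subsection{The generic type of an $R$-variety}
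Let $\cX$ be an $R$-variety and $L\supseteq F$ a small subfield of $\KK$. A point $c\in\cX(\cO)$ whose reduction is generic over the residue field of $L$ gives a local homomorphism from the local ring of $\cX_{\cO_L}$ at $\eta$ to $\cO$. By Fact \ref{F:geometry}(1) this is an embedding of valuation rings, so all such $c$ have the same type over $L$. As $L$ varies we get a Zariski dense $F$-invariant global type $p_\cX$, with
\begin{equation}\label{eq:generic}
c\models p_\cX|L\iff c\in\cX(\cO)\text{ and its reduction is generic over the residue field of }L.
\end{equation}
The valuation ring of $\val_{p_\cX}$ is the local ring of $\cX_\cO$ at $\eta$. Hence $p_\cX$ is orthogonal to $\Gamma$ and strongly stably dominated. By \eqref{eq:generic}, $p_{\cX\times\cY}=p_\cX\otimes p_\cY$.

\begin{lemma}\label{L:generic}
Let $\cX$ be an $R$-variety and $p=p_\cX$.
\begin{enumerate}
\item If $\cX=\Spec B$ is affine, then $B=F[X]^p$.
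\item $p$ is split over $F$.
\item Let $\cG$ be a model of $G$. A morphism $f:X\to G$ extends to $\cX\to\cG$ if and only if $f_*p$ concentrates on $\cG(\cO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $B\subseteq F[X]^p$. Let $b/a\in F[X]^p$ with $b\in B$ and $a\in R$. This function is regular on a neighborhood $\cU$ of $\eta$, so $b$ vanishes on $\cU_{R/aR}$. The latter is schematically dense in $\Spec B/aB$, hence $b\in aB$.

(2) We may assume that $\cX=\Spec B$. Let $W\subseteq F(X)$ be finite dimensional. After multiplying by a common denominator of value $0$ we have $W\subseteq F[X]$. Put $\Lambda=W\cap B$. As $B/\Lambda$ is flat, $(B/\Lambda)\otimes_R\cO$ is torsion-free. Together with (1) over $\cO$, this gives
\[\Lambda\otimes_R\cO=W_\KK\cap(B\otimes_R\cO)=\{f\in W_\KK:\val_p(f)\geq0\}.\]
The right side is a finitely generated $\cO$-module, by Fact \ref{F:orthonormal} over $F^{alg}$. By faithful flatness $\Lambda$ is finitely generated, hence free, and any basis of $\Lambda$ is orthonormal.

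(3) Let $c\models p|F$. If $f(c)\in\cG(\cO)$, then $f(c)$ is a point of $\cG$ with values in $\cO\cap F(c)=\cO_{\cX,\eta}$. So $f$ extends near $\eta$, and Fact \ref{F:weil} applies. The converse is clear.
\end{proof}

\subsection{Finite generation}
The stability theorem is used in \cite[Proposition 3.15]{Hal} when a certain valuation has a unique extension. We avoid that assumption by using it instead as in the inertial generation theorem of Knaaf and Kuhlmann \cite{KK}.

\begin{proposition}\label{P:finite}
Let $p$ be a Zariski dense type on a variety $X$ over $F$, split over $F$. The following are equivalent:
\begin{enumerate}
\item $p$ is strongly stably dominated.
\item $F[V]^p$ is a finitely generated $R$-algebra for some non-empty affine open $V\subseteq X$.
\item $p=p_\cV$ for an affine $R$-variety $\cV$ whose generic fiber $V$ is open in $X$.
\end{enumerate}
In (3) we have $\cV=\Spec F[V]^p$.
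\end{proposition}
\begin{proof}
We have seen that (3) implies (1), (2) and the last statement. Assume (1) or (2). Let $\cO_p\subseteq\KK(X)$ be the valuation ring of $\val_p$ and let $D=\cO_p\cap F(X)$. By flatness $D\otimes_R\cO$ is a subring of $\KK(X)$. Since $p$ is split, $D$ has value group $\Gamma_F$, and
\begin{itemize}
\item[$(*)$] every non-zero element of $F(X)\otimes_F\KK$ has the form $au$, with $a\in\KK$, $u\in D\otimes_R\cO$ and $\val_p(u)=0$.
\end{itemize}
In particular $\cO_p$ is a localization of $D\otimes_R\cO$.

\begin{claim}
$\cO_p$ is a localization of a finitely generated $\cO$-algebra.
\end{claim}
\begin{proof}[Proof of the claim]
Under (2), the argument just given shows that $\cO_p$ is a localization of $F[V]^p\otimes_R\cO$. Assume (1) and put $E=\KK(X)$. Its residue field is finitely generated over $\bk$, of transcendence degree $n=\dim X$. Lift a separating transcendence basis to $t_1,\dots,t_n$ and put $E_0=\KK(t)$, which carries the Gauss valuation. By the generalized stability theorem \cite[Theorem 1.1]{Kuh}, $E_0$ is defectless. Its value group is divisible, so the degree of the extension of henselizations $E^h/E_0^h$ equals that of the separable residue extension. In particular $E/E_0$ is separable.

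By weak approximation \cite[Theorem 3.2.7]{EP}, choose $y\in\cO_p$ whose residue is a non-zero primitive element of the residue extension, and which has positive value for every other extension of the Gauss valuation to $E$. The characteristic polynomial $P$ of $y$ over $E_0$ reduces to the minimal polynomial of this residue times a power of the variable. So $P'(y)$ is a unit of $\cO_p$. Thus $E=E_0(y)$, and $\cO_{E_0}[y]$ is \'etale over $\cO_{E_0}$ at the center of $\cO_p$. Its local ring there is a valuation ring of $E$ dominated by $\cO_p$, hence equal to $\cO_p$.
\end{proof}

By the claim there is a finitely generated $R$-subalgebra $B\subseteq D$, with fraction field $F(X)$, such that $\cO_p$ is the local ring of $\cV_\cO$ at a point $\xi$, where $\cV=\Spec B$. The scheme $\cV$ is flat and finitely presented. The local ring of $\cV_\bk$ at $\xi$ is a field, because $\cO_p$ has value group $\Gamma$. So $\xi$ is a generic point of $\cV_\bk$, and $\cV_\cO$ is smooth at $\xi$. Hence $\cV$ is smooth at the image $\eta$ of $\xi$, and $\cO_{\cV,\eta}=D$ by Fact \ref{F:geometry}(1). Shrinking around $\eta$, we may assume that $\cV$ is smooth with generic fiber open in $X$. It remains to make the fibers geometrically integral.

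For a prime $\fp$ of $R$, the only prime of $D$ above $\fp$ is $\fp D$, and $D\otimes_R\kappa(\fp)$ is a field. So $\eta$ has a unique generization $\eta_\fp$ above $\fp$, and it is the generic point of a connected component $Z_\fp$ of the fiber. If $\mathfrak P$ is a prime of $\cO$ above $\fp$, then by $(*)$
\[\mathfrak P(D\otimes_R\cO)=\{f\in D\otimes_R\cO:\val_p(f)\in\val(\mathfrak P)\},\]
which is a prime ideal. Thus $D\otimes_R\kappa(\mathfrak P)$ is a domain. As $\kappa(\mathfrak P)$ is algebraically closed, $Z_\fp$ is geometrically integral.

Choose a section of $\cV_\cO$ through the component of $\xi$, and form $(\cV_\cO)^0$. This open set contains a generization of $\xi$ above each $\mathfrak P$, and that generization maps to $\eta_\fp$. So its fiber above $\mathfrak P$ is $(Z_\fp)_{\kappa(\mathfrak P)}$, and $(\cV_\cO)^0$ is the preimage of $\bigcup_\fp Z_\fp$. A faithfully flat quasi-compact morphism is a topological quotient map \cite[2.3.12]{EGA}, so $\bigcup_\fp Z_\fp$ is open. Any affine neighborhood of $\eta$ inside it satisfies (3).
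\end{proof}

\subsection{Henselian fields}
Over a henselian field the splitting condition has a purely model theoretic form.

\begin{proposition}\label{P:henselian}
Let $F$ be henselian and let $p$ be a Zariski dense strongly stably dominated type on a variety $X$ over $F$. Then $p$ is split over $F$ if and only if it is $F$-definable and finitely satisfiable in $F^{sh}$.
\end{proposition}
\begin{proof}
If $p$ is split, write $p=p_\cV$. A formula of $p$ follows from finitely many conditions $\val f(x)=\val_p(f)$. Each such $f$ is a constant times a unit on a neighborhood of $\eta$ in $\cV_\cO$. A common neighborhood contains a point of $\cV(k^{sep})$, and any lift of it to $\cV(R^{sh})$ satisfies the formula.

Conversely, let $W\subseteq F(X)$ have dimension $m$ and let $e=(e_1,\dots,e_m)$ be an orthonormal basis of $W\otimes F^{alg}$. We choose $x_1,\dots,x_m\in X(F^{sh})$, in the domain of $e$, such that the vectors $e(x_j)$ lie in $\cO^m$ and have independent reductions. Given fewer than $m$ of them, take a linear form $\lambda$ over $\cO$ whose reduction is non-zero and kills their reductions. The formula ``$e(x)\in\cO^m$ and $\val\lambda(e(x))=0$'' belongs to $p$, and a solution in $F^{sh}$ is the next point.

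The $x_j$ are rational over a finite unramified Galois extension $L/F$. The basis of $W\otimes L$ dual to evaluation at the $x_j$ differs from $e$ by a matrix in $\mathrm{GL}_m(\cO)$, so it is orthonormal. Its $\cO_L$-span is $\{f\in W\otimes L:\val_p(f)\geq0\}$, which is Galois invariant because $F$ is henselian and $p$ is $F$-definable. By Galois descent along the finite \'etale extension $R\subseteq\cO_L$, this lattice has a basis in $W$. That basis is orthonormal.
\end{proof}

\subsection{A uniqueness property}
The next lemma will be used to show that N\'eron models are schemes. For curves, functions as in (1) are the elements with the uniqueness property of Green, Matignon and Pop \cite{GMP}.

\begin{lemma}\label{L:unique}
Let $\cX$ be an $R$-variety of relative dimension $n$ with a section $e$, and let $p=p_\cX$.
\begin{enumerate}
\item There are $t_1,\dots,t_n\in F(X)$ such that $\val_p$ restricts to the Gauss valuation on $F(t)$ and is its only extension to $F(X)$.
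\item Every open neighborhood $\cW$ of $\eta$ has a point with values in a non-zero finite free $R$-algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose first that $n=1$. We may assume that $\cX=\Spec B$ has an \'etale coordinate $x$ vanishing on $e$. Expansion along $e$ gives $B\to R[[x]]$, which is injective modulo $\m$. Let $\overline X$ be the regular projective curve containing $X$. By Lemma \ref{L:generic}, the global sections of its dualizing sheaf have a basis $(h_i\,dx)$ where the $h_i\in B$ have $k$-linearly independent reductions. For large $m$ these reductions remain independent modulo $x^{m-1}$. So there is
\[\phi=x^{-m}+a_{m-1}x^{-m+1}+\dots+a_1x^{-1},\qquad a_j\in R,\]
such that every $\phi h_i\,dx$ has residue zero at $e$. By Serre duality there is $f\in F(X)$ whose only pole on $\overline X$ is $e$, with expansion in $\phi+xF[[x]]$.

Choose $b\in F$ such that $t=bf$ has value $0$. Then $x^mt\in B$ by Lemma \ref{L:generic}(1), so $b\in R$. At the reduction of $e$, the non-zero function $\bar t$ has a pole of order $m$ if $b$ is a unit, and a zero of order greater than $m$ otherwise. In either case $\bar t$ is transcendental over $k$, and $F(X)/F(t)$ has residue degree at least $m=[F(X):F(t)]$. The fundamental inequality gives uniqueness.

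For $n>1$, shrink $\cX$ so that it has \'etale coordinates $x_1,\dots,x_n$ vanishing on $e$. Let $R'$ be the Gauss valuation ring of $F(s_2,\dots,s_n)$. The map $\mathbb A^1_{R'}\to\mathbb A^n_R$ given by $x\mapsto(x,s_2x,\dots,s_nx)$ identifies the local rings at the generic points of the special fibers. The same is then true of $\cC\to\cX$, where $\cC=(\cX\times_{\mathbb A^n_R}\mathbb A^1_{R'})^0$ is formed using the section $(e,0)$. Apply the case $n=1$ to the $R'$-variety $\cC$, and take $(t,s_2,\dots,s_n)$.

(2) Assume that $\cW=\Spec B$. By (1), $\cO_{\cX,\eta}$ is integral over $R[t]_{\m[t]}$. So for some $u\in R[t]$ with $\bar u\neq0$, the ring $C=B[t,1/u]$ is finite over $R[t,1/u]$. Choose non-constant monic polynomials $\mu_1,\dots,\mu_n$ over $R$ such that $\bar u(\alpha)\neq0$ whenever each $\alpha_i$ is a root of $\bar\mu_i$. This can be done one variable at a time, since at each step only finitely many roots must be avoided. Then $u$ is a unit in the finite free algebra $R[t]/(\mu_i(t_i))_i$. Hence $C/(\mu_i(t_i))_i$ is finite over $R$, and its generic fiber is non-empty by lying over. Its quotient by the torsion is the required algebra.
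\end{proof}

\section{From subgroups to group schemes}
Let $G$ be an algebraic group over $F$, of dimension $n$. Here we classify the models of $G$, show that there is at least one, and compare them.

\subsection{The correspondence}
If $\cG$ is a model, then $p_\cG$ is invariant under translation by $\cG(\cO)$, by \eqref{eq:generic}. So $\cG(\cO)$ is a Zariski dense connected generically stable definable subgroup with generic type $p_\cG$. For the converse we follow Halevi's idea of reading a birational group law off the generic type \cite[Section 4]{Hal}.

\begin{proposition}\label{P:model}
Let $H\leq G$ be a connected generically stable type-definable subgroup whose generic type $p$ is Zariski dense, strongly stably dominated and split over $F$. Then $H=\cG(\cO)$ for a model $\cG$.
\end{proposition}
\begin{proof}
Write $p=p_\cV$ using Proposition \ref{P:finite}. The automorphisms $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ of $G^2$ preserve $p\otimes p=p_{\cV^2}$. So they induce automorphisms of the local ring of $\cV^2$ at $\eta$, and hence isomorphisms between open neighborhoods of $\eta$. Associativity holds on the generic fiber, hence wherever it makes sense. Fact \ref{F:geometry}(3) gives a group scheme $\cG$ sharing an $R$-dense open subscheme with $\cV$. Its fibers are therefore connected, its generic fiber is $G$ by uniqueness, and $p_\cG=p$. Thus $\cG(\cO)=\Stab(p)=H$.
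\end{proof}

\begin{theorem}\label{T:dictionary}
\begin{enumerate}
\item Let $\cG$ and $\cG'$ be models of $G$ and $G'$. A homomorphism $G\to G'$ extends to $\cG\to\cG'$ if and only if it maps $\cG(\cO)$ into $\cG'(\cO)$.
\item The map $\cG\mapsto\cG(\cO)$ is a bijection from the isomorphism classes of models of $G$ onto the Zariski dense connected generically stable definable subgroups whose generic type is split over $F$.
\item A model $\cG$ is an Abelian scheme if and only if $\cG(\cO)=G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemma \ref{L:generic}(3), and gives injectivity in (2). The type $p_\cG$ is split by Lemma \ref{L:generic}(2). Surjectivity follows from Fact \ref{F:groups}(1) and Proposition \ref{P:model}.

In (3), properness implies $\cG(\cO)=G$. Conversely, if $\cG(\cO)=G$ then $\cG(\cO_L)=G(L)$ for every valued field extension $L$ of $F$. Any valuation ring $R'\supseteq R$ contains a valuation ring with the same fraction field that dominates $R$. So $\cG(R')=G(\Frac R')$. Since $G$ is dense in $\cG$, this suffices for the valuative criterion of properness \cite[Tag 0894]{Stacks}.
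\end{proof}

\begin{remark}
Since $\cG(\cO)$ is always definable, subgroups that are only type-definable do not come from models. We do not treat them here. For affine $G$ they are described by group schemes that need not be of finite type \cite[Theorem 6.11]{HR}.
\end{remark}

From now on we identify isomorphic models, and write $\cG\leq\cG'$ if the identity of $G$ extends to $\cG\to\cG'$. This is a partial order, and it holds as soon as $p_\cG$ concentrates on $\cG'(\cO)$. It implies an inclusion $\Lie\cG\subseteq\Lie\cG'$ of free $R$-lattices in $\Lie G$.

\subsection{Small models}
The following construction is a form of dilatation \cite[Section 3.2]{BLR}. Let $\fp$ be a prime of $R$ and $\cG$ a model over $R_\fp$. For $\fp=0$ this means $G$ itself. By smoothness, the unit section has an open neighborhood of the form
\[\cU=\Spec R_\fp[z_1,\dots,z_{n+m}]/(P_1,\dots,P_m),\qquad P_j=z_{n+j}+(\text{terms of degree}\geq2),\]
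in which it is given by $z=0$. We call $\cU$ a \emph{chart}. There are polynomials $Q_i$ and $D$ over $R_\fp$ in $z(g),z(h)$, with all terms of $Q_i$ of degree at least $2$ and with $D(0)=0$, such that
\begin{equation}\label{eq:law}
z_i(gh^{-1})=z_i(g)-z_i(h)+Q_i/(1+D)
\end{equation}
near the unit. As $G$ is irreducible and separated, $gh^{-1}$ lies in $U$ and satisfies \eqref{eq:law} for all $g,h\in U$ with $1+D\neq0$. Call a non-zero $c\in\m$ \emph{admissible} if $ca\in\m$ for every coefficient $a$ of the $P_j$, the $Q_i$ and $D$. If $\fp=\m$, every non-zero $c\in\m$ is admissible.

\begin{lemma}\label{L:small}
For admissible $c$ there is a model $\cG_c$ over $R$ with
\[\cG_c(\cO)=\{g\in U: z_i(g)\in c\cO\text{ for all }i\}.\]
Its special fiber is $\Ga^n$, and at its generic type the residues of $z_1/c,\dots,z_n/c$ are algebraically independent over $\bk$. If $\fp=\m$, then $c\Lie\cG\subseteq\Lie\cG_c$. If $c\notin\fp$, then $(\cG_c)_{R_\fp}=\cG$.
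\end{lemma}
\begin{proof}
Put $z=cz'$. The equations $c^{-1}P_j(cz')=0$ define an $R$-scheme with special fiber $\mathbb A^n_k$, along which it is smooth. Invert the Jacobian determinant with respect to $z'_{n+1},\dots,z'_{n+m}$ and apply Fact \ref{F:geometry}(2) to the zero section. This gives an $R$-variety $\cX$ such that $\cX(\cO)$ is the displayed set. By \eqref{eq:law} this set is a subgroup, and reduction is a homomorphism from it to $\bk^n$. So $p_\cX$ is invariant under $\cX(\cO)$, and Proposition \ref{P:model} gives a model $\cG_c$ with generic type $p_\cX$.

The schemes $\cG_c$ and $\cX$ share a neighborhood of $\eta$. Hence $(\cG_c)_k\cong\Ga^n$, by uniqueness in Fact \ref{F:geometry}(3). The inclusion of $X$ in $G$ extends to $\cX\to\cG_c$, which gives the statement on Lie algebras. If $c\notin\fp$, then $\cX_{R_\fp}=\cU$. In that case $(\cG_c)_{R_\fp}$ and $\cG$ share an $R_\fp$-dense open subscheme, so they are equal.
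\end{proof}

\begin{corollary}\label{C:extend}
For every prime $\fp$, every model over $R_\fp$ is the base change of a model over $R$. In particular $G$ has a model.
\end{corollary}
\begin{proof}
If $\fp\neq\m$, there is an admissible $c\notin\fp$. For the last statement take $\fp=0$.
\end{proof}

\subsection{Comparing models}
\begin{proposition}\label{P:compare}
Let $\cG<\cG'$ be distinct models of $G$.
\begin{enumerate}
\item $\cG_k\to\cG'_k$ is not dominant. In particular $\Lie\cG\neq\Lie\cG'$.
\item If $\Gamma_F$ is divisible then, for any chart of $\cG'$, there is a non-zero $c\in\m$ such that $\cG'_c\leq\cG$ and the induced homomorphism of special fibers is non-trivial.
\item $\cG_k$ has a subgroup isomorphic to $\Ga$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Otherwise $p_\cG=p_{\cG'}$ by \eqref{eq:generic}. If the Lie algebras were equal, the map would be \'etale and so dominant.

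(2) Let $\Spec B$ be the chart of $\cG'$, with coordinates $z$. For $\gamma>0$ in $\Gamma_F$, let $\val_\gamma$ be the valuation given by the generic type of $\cG'_c$, where $\val(c)=\gamma$.

Let $f\in B$ have non-zero reduction, and let $\sum a_\alpha z^\alpha\in R[[z_1,\dots,z_n]]$ be its expansion along the unit section. Some $a_\alpha$ is a unit, say with $|\alpha|=N$. The difference between $f$ and its Taylor polynomial of degree $N$ lies in the ideal $(z)^{N+1}$, so it has value at least $(N+1)\gamma$. Therefore
\[\val_\gamma(f)=\min_{|\alpha|\leq N}\bigl(\val(a_\alpha)+|\alpha|\gamma\bigr).\]
By Lemma \ref{L:generic}(1), every non-zero element of $B$ is a constant multiple of such an $f$. So for every non-zero $w\in F(G)$, the function $\gamma\mapsto\val_\gamma(w)$ is continuous and piecewise affine, with finitely many pieces and integer slopes. It is positive for large $\gamma$ if $w$ is regular and vanishes at the unit of $G$.

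Let $w_i$ be the non-zero coordinates of a chart of $\cG$, and put $\varphi(\gamma)=\min_i\val_\gamma(w_i)$. If $\varphi(\gamma)\geq0$, then the generic type of $\cG'_c$ concentrates on $\cG(\cO)$, so $\cG'_c\leq\cG$ and $c\Lie\cG'\subseteq\Lie\cG$. By (1) this fails for small $\gamma$. Thus $\varphi$ takes both signs, and as $\Gamma_F$ is divisible it has a zero. For the corresponding $c$ we have $\cG'_c\leq\cG$, and the generic type of $\cG'_c$ does not reduce to the unit of $\cG_k$.

(3) By adjoining roots we can make the value group divisible without changing $k$. The two models stay distinct, since their Lie algebras differ. By (2) there is then a non-trivial homomorphism $\Ga\to\cG_k$. Its image is the quotient of $\Ga$ by a finite subgroup scheme, and so is isomorphic to $\Ga$.
\end{proof}

\section{The largest model}
From now on $G$ is commutative and written additively. We show that its models form a directed set, and we decide when this set has a largest element.

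\subsection{Generating models}
\begin{proposition}\label{P:generate}
Let $\cX$ be an $R$-variety with a section $e$, let $f:X\to G$ be a morphism with $f(e)=0$, and let $\cG_0$ be a model of $G$. Then $f$ extends to $\cX\to\cG$ for some model $\cG\geq\cG_0$.

In particular any two models have an upper bound, and a maximal model is largest.
\end{proposition}
\begin{proof}
Put $\cY=\cX\times\cG_0$ and define $\phi:Y\to G$ by $\phi(x,g)=f(x)+g$. Apply Fact \ref{F:groups}(2) to $\phi_*p_\cY$, obtaining $N$ and $H$. The generic type of $H$ is the image of $p_{\cY^{2N}}$ under a dominant morphism over $F$. By Remark \ref{R:images} and Proposition \ref{P:model}, $H=\cG(\cO)$ for a model $\cG$.

Since $\phi_*p_\cY$ concentrates on a coset of $H$, the morphism $(y,y')\mapsto\phi(y)-\phi(y')$ sends $p_{\cY^2}$ into $H$. It extends to $\cY^2\to\cG$ by Lemma \ref{L:generic}(3). Put $y'=(e,0)$ and restrict to $\cX\times\{0\}$ and to $\{e\}\times\cG_0$. For the last statement take $\cX$ to be a model and $f$ the identity.
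\end{proof}

So a largest model receives all pointed morphisms from $R$-varieties. This is the kind of mapping property that defines the marked N\'eron models of \cite[Section 7.6]{Lut} and \cite{KW}.

\begin{lemma}\label{L:basechange}
If $\cG$ is the largest model over $R$, then its base change to $(R_\fp)^{sh}$ is the largest model over that ring, for every non-zero prime $\fp$.
\end{lemma}
\begin{proof}
By Corollary \ref{C:extend} we may assume that $\fp=\m$. Let $\cG'$ be a model over $R^{sh}$, with a chart $\cU=\Spec R^{sh}[z]/(P)$, and let $j:U\to G_{F^{sh}}$ be the inclusion. By the local structure of \'etale algebras, $P$ and $j$ are defined over a local \'etale $R$-algebra $S_{\mathfrak n}\subseteq R^{sh}$ and its fraction field $F'$, where $S=R[\alpha]$ is finite and free over $R$. Replacing $P(z)$ by $h^{-1}P(hz)$ for a suitable $h\in S\setminus\mathfrak n$, we may assume that $P$ has coefficients in $S$.

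The Weil restriction $\cY=\Res_{S/R}\Spec S[z]/(P)$ is affine, finitely presented, and smooth along its zero section. Let $\cX$ be the $R$-variety obtained by applying Fact \ref{F:geometry}(2) to the open subscheme where the Jacobian matrix of its equations has maximal rank. Composing $\Res_{F'/F}(j)$ with the trace $\Res_{F'/F}G_{F'}\to G$ gives a pointed morphism $f:X\to G$. By Proposition \ref{P:generate} it extends to $\cX\to\cG$.

Now $S\otimes_RR^{sh}$ is a product of local rings, and the factor determined by $S\subseteq R^{sh}$ is $R^{sh}$. So $\cY_{R^{sh}}=\cU\times\cY'$ for some $\cY'$. The subscheme $\cU\times\{0\}$ is smooth with connected fibers, so it lies in $\cX_{R^{sh}}$, and $f$ restricts to $j$ on its generic fiber. Hence $\cU(\cO)\subseteq\cG(\cO)$, which gives $\cG'\leq\cG_{R^{sh}}$.
\end{proof}

\subsection{The additive obstruction}
An affine line can be rescaled at will. The next proof lifts a rescaled line to a curve over $R$, on which an invariant differential of the model fails to be integral.

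\begin{proposition}\label{P:obstruction}
If $\cG$ is the largest model of $G$, then $\cG_{\widetilde F}$ has no subgroup isomorphic to $\Ga$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:basechange} we may assume that $R=R^{sh}$. Suppose that $\iota:\Ga\to\cG_{\widetilde F}$ is an embedding of groups. There is an invariant differential $\omega$ on $\cG$ with $\iota^*\omega=\lambda\,dT$ and $\lambda\neq0$. By rescaling $\iota$ we can give $\lambda$ any value in $\widetilde F^\times$.

Let $E$ be the henselization of $F(T)$ for the Gauss valuation. Its valuation ring $\cO_E$ is ind-\'etale over $R[T]$, so $\partial=d/dT$ extends to $E$ and preserves $\cO_E$. For a point $g$ of $\cG$ with values in an $R$-algebra equipped with an $R$-derivation $\partial$, put $\ell(g)=\langle g^*\omega,\partial\rangle$. If $\omega=\sum h_i\,dx_i$ locally, then $\ell(g)=\sum h_i(g)\,\partial(x_i(g))$.

\begin{claim}
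$\ell(g)\in\cO_E$ for every $g\in G(E)$.
\end{claim}
\begin{proof}[Proof of the claim]
The point $g$ is defined over the fraction field of a subring $\cO_{\cC,\eta}\subseteq\cO_E$, where $\cC$ is affine and \'etale over $\mathbb A^1_R$ and $\eta$ is a generic point of $\cC_k$. Since $R$ is strictly henselian, there is a section through the component of $\eta$. By Fact \ref{F:geometry}(2) we may assume that $\cC$ is an $R$-variety and, after shrinking, that $g$ is a morphism $C\to G$. Choose a section $e$ of this $\cC$. By Proposition \ref{P:generate}, $g-g(e)$ extends to $\cC\to\cG$. As $\omega$ is translation invariant, $g^*\omega=\ell(g)\,dT$ is regular on $\cC$.
\end{proof}

We contradict the claim in each of two cases.

\emph{Case 1: $\m=\pi R$.} Take $\lambda=1/\pi$. The ring $\cO_E/\fq\cO_E$ is a henselian discrete valuation ring with uniformizer $\pi$. Let $E_0$ be its fraction field and $\widehat E_0$ the completion, which contains $\widetilde F[T]$. The derivation $\partial$ induces a continuous $\widetilde F$-linear derivation of $\widehat E_0$. So $\ell$ is continuous on $\cG(\widehat E_0)$, and $\ell(\iota(T))=1/\pi$.

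By smoothness, $\cG(E_0)$ is dense in $\cG(\widehat E_0)$ \cite[Corollary 3.6/10]{BLR}. Hence $\ell(g_0)$ has negative value for some $g_0\in\cG(E_0)$. The ring $\cO_E[1/\pi]$ is henselian with residue field $E_0$, so $g_0$ lifts to $g\in\cG(\cO_E[1/\pi])\subseteq G(E)$. Then $\ell(g)$ reduces to $\ell(g_0)$, and so $\ell(g)\notin\cO_E$.

\emph{Case 2: $\m$ is not principal.} Now $\widetilde F=k$, and we take $\lambda=1$. Some open neighborhood of the unit section of $\cG$ has the form
\[\Spec R[x_1,\dots,x_n,y,1/Q]/(P),\]
with $\partial P/\partial y$ invertible. Replacing $Q$ by a power, we have $\omega=Q^{-1}\sum h_i\,dx_i$ with $h_i\in R[x,y]$. In these coordinates $\iota$ is given by elements of $k(T)$. Lift them to elements $\xi=(\xi_1,\dots,\xi_n)$ and $\zeta$ of $D=R[T]_{\m[T]}$, and consider the polynomials in $D[Y]$
\[\mathsf P(Y)=P(\xi,\zeta+Y),\qquad\mathsf Q(Y)=Q(\xi,\zeta+Y),\qquad\mathsf M(Y)=\sum_ih_i(\xi,\zeta+Y)\,\partial\xi_i.\]
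Then $\mathsf P(0)$ has zero reduction, $\mathsf P'(0)$ has non-zero reduction, and $\mathsf Q(0)$ and $\mathsf M(0)$ have the same non-zero reduction.

For non-zero $a\in\m$ put $\epsilon=\val(a)$, and for $u\in D$ put $u_a=u(T/a)\in E$. If $u=\sum u_iT^i$ is a polynomial, then $\val(u_a)=\min_i(\val(u_i)-i\epsilon)$. As $\Gamma_F$ has no least positive element, any given integer multiple of $\epsilon$ can be made smaller than any given positive element. So for fixed $u\in D$ and $N\in\mathbb N$, and all sufficiently small $\epsilon$,
\[\val(u_a)=-\epsilon\deg\bar u\ \text{ if }\bar u\neq0,\qquad\val(u_a)>N\epsilon\ \text{ if }\bar u=0.\]
Here $\deg$ is the degree of the numerator minus that of the denominator. Let $C\geq1$ bound $|\deg\bar u|$ for all coefficients $u$ of $\mathsf P,\mathsf Q,\mathsf M$ with $\bar u\neq0$. For small $\epsilon$, all coefficients of $\mathsf P_a,\mathsf Q_a,\mathsf M_a$ have value at least $-C\epsilon$. Writing $\mathsf P_a=\sum b_jY^j$, we also have
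\[\val(b_0)>3C\epsilon,\qquad\val(b_1)\leq C\epsilon,\qquad\val\mathsf Q_a(0)=\val\mathsf M_a(0)\leq C\epsilon.\]

The polynomial $\mathsf P_a$ has a root $\delta\in E$ with $\val(\delta)>2C\epsilon$. This is clear if $b_0=0$. Otherwise $\val(b_jb_0^{j-1}b_1^{-j})>(2j-4)C\epsilon\geq0$ for $j\geq2$, so $b_0^{-1}\mathsf P_a(b_0Z/b_1)$ reduces to $1+Z$, and Hensel's lemma applies. It follows that $\mathsf Q_a(\delta)$ and $\mathsf M_a(\delta)$ both have the value of $\mathsf Q_a(0)$. Therefore $g=(\xi_a,\zeta_a+\delta)$ is a point of $G(E)$, and by the chain rule
\[\ell(g)=a^{-1}\,\mathsf M_a(\delta)/\mathsf Q_a(\delta).\]
This has value $-\epsilon<0$.
\end{proof}

\begin{proposition}\label{P:sufficient}
If $G$ has a model $\cG$ such that $\cG_{\widetilde F}$ has no subgroup isomorphic to $\Ga$, then $G$ has a largest model.
\end{proposition}
\begin{proof}
By Proposition \ref{P:generate} it suffices to find a maximal model. If $\m$ is not principal, then $\cG$ is maximal by Proposition \ref{P:compare}(3).

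Suppose that $\m=\pi R$, and let $\cG'\geq\cG$. The fiber $\cG_{\kappa(\fq)}$ contains no copy of $\Ga$. So $\cG\to\cG'$ is an isomorphism over $R_\fq=R[1/\pi]$, by Proposition \ref{P:compare}(3) if $\fq\neq0$ and trivially otherwise. Hence the determinant of $\Lie\cG\to\Lie\cG'$ is a unit times $\pi^d$ for a natural number $d=d(\cG')$, and $\cG'_{\widetilde R}$ is a model of $\cG_{\widetilde F}$.

By \cite[Theorem 10.2/2]{BLR}, a smooth commutative group of finite type over $\widetilde F$ without a subgroup $\Ga$ has a N\'eron model over $\widetilde R$. Let $\mathcal M$ be that of $\cG_{\widetilde F}$. Then $\Lie\cG'_{\widetilde R}\subseteq\Lie\mathcal M$, so $d(\cG')$ is bounded independently of $\cG'$. By Proposition \ref{P:compare}(1), a model $\cG'$ with the greatest value of $d$ is maximal.
\end{proof}

\section{N\'eron models}
It remains to add components to the largest model. In \cite[Section 10.1]{BLR} this is done by gluing translates. Here the components need not have sections, so we first form a quotient by an \'etale group, in the manner of Raynaud \cite{Ray}, and then show that the resulting algebraic space is a scheme.

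\begin{theorem}\label{T:neron}
For a commutative algebraic group $G$ over $F$, the following are equivalent:
\begin{enumerate}
\item $G$ has a N\'eron model over $R$.
\item $G$ has a largest model.
\item $G$ has a model $\cG$ such that $\cG_{\widetilde F}$ has no subgroup isomorphic to $\Ga$.
\end{enumerate}
In this case the largest model is the identity component of the N\'eron model.
\end{theorem}
\begin{proof}
The equivalence of (2) and (3) is given by Propositions \ref{P:obstruction} and \ref{P:sufficient}.

$(1)\implies(2)$. A N\'eron model $\cN$ is a group scheme, and its identity component $\cN^0$ is open \cite[15.6.5]{EGA}. It is quasi-compact, being the image of $\cU\times\cU$ under addition for an affine neighborhood $\cU\subseteq\cN^0$ of the unit section. So $\cN^0$ is a model. Every model maps to $\cN$, and hence to $\cN^0$.

$(2)\implies(1)$. Let $\cG$ be the largest model. Let $\cP$ and $\cP_0$ be the \'etale group algebraic spaces over $R$ that represent the sheaves $S\mapsto G(S_F)$ and $S\mapsto\cG(S)$ on the small \'etale site of $\Spec R$. Then $\cP_0$ is an open subgroup of $\cP$, and there is a tautological homomorphism $\cP_0\to\cG$. Put
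\[\cN=(\cG\times_R\cP)/\cP_0,\]
with $\cP_0$ embedded by $a\mapsto(a,-a)$. This is a quotient by an \'etale equivalence relation, so it is a smooth group algebraic space. It contains $\cG$ as an open subgroup. Since $\cP$ and $\cP_0$ have the same generic fiber, $\cN_F=G$. By construction, for $S$ \'etale over $R$, every element of $G(S_F)$ extends to an element of $\cN(S)$.

\begin{claim}
$\cN$ is separated and has the N\'eron mapping property.
\end{claim}
\begin{proof}[Proof of the claim]
The maps $\cG_S\to\cN$, $g\mapsto g-a$, form an \'etale cover, where $S$ is integral, affine and \'etale over $R$ and $a\in G(S_F)$. The preimage of the unit section is the graph of $a$ over the open set $S_0\subseteq S$ on which $a$ extends to a section of $\cG$. Let $y$ be a point of the reduced closure of this graph, lying above $s\in S$. Its local ring lies in the function field of $S$ and dominates the valuation ring $\cO_{S,s}$, so it equals $\cO_{S,s}$. Thus $s\in S_0$, and $y$ is on the graph because $\cG$ is separated. The unit section is therefore a closed immersion, and $\cN$ is separated.

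Let $\cX$ be smooth over $R$ and let $f:\cX_F\to G$. Extensions of $f$ are unique, so we may assume that $\cX$ is affine and work \'etale locally near a point $x$. Say $x$ lies above $\fp$, and put $R'=(R_\fp)^{sh}$. Choose a section $e$ of $\cX_{R'}$ that meets the connected component, in the special fiber, of a point above $x$. On $(\cX_{R'})^0$ the morphism $f-f(e)$ extends to a morphism to $\cG$. This follows from Lemma \ref{L:basechange} and Proposition \ref{P:generate} if $\fp\neq0$, and is trivial otherwise. Also $f(e)$ extends to a point of $\cN(R')$. So $f$ extends over $(\cX_{R'})^0$, and by a limit argument over an \'etale neighborhood of $x$.
\end{proof}

To see that $\cN$ is a scheme, it suffices to find a schematic neighborhood of each closed point $z$ of each fiber. By limit arguments, the mapping property passes to $\cN_{R_\fp}$, and a quasi-compact open subscheme of $\cN_{R_\fp}$ spreads out to an open subscheme of $\cN$. As $\cN_F$ is a scheme, we may therefore assume that $z\in\cN_k$. Let $z_1,\dots,z_r\in\cN(k^{alg})$ be the points above $z$.

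\begin{claim}
Some affine open subscheme $\cU\subseteq\cN$ meets every coset $z_i+\cG(k^{alg})$.
\end{claim}
\begin{proof}[Proof of the claim]
The $z_i$ are conjugate, so it suffices to meet the coset of $z_1$. It is the special fiber of an open subscheme $a+\cG_{R^{sh}}$ of $\cN_{R^{sh}}$, with $a\in G(F^{sh})$. Let $D'$ be the local ring at its generic point. This is a valuation ring of $F^{sh}(G)$ with value group $\Gamma_F$. Put $D=D'\cap F(G)$. The local ring of $D\otimes_RR^{sh}$ at the center of $D'$ is a valuation ring of $F^{sh}(G)$ by Fact \ref{F:geometry}(1), so it equals $D'$.

Since $D'$ is essentially of finite type over $R^{sh}$, it is a local ring of $B\otimes_RR^{sh}$ for a finitely generated $R$-algebra $B\subseteq D$ with fraction field $F(G)$. After shrinking around the center of $D$, the scheme $\cU=\Spec B$ is smooth and its generic fiber is open in $G$. The mapping property gives $j:\cU\to\cN$. Over $R^{sh}$ it is a local isomorphism at the center of $D'$, so after shrinking again $j$ is \'etale. The diagonal of the flat $R$-scheme $\cU\times_\cN\cU$ is open and closed and contains the generic fiber, so it is everything. Hence $j$ is an open immersion.
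\end{proof}

The set of $g\in\cG(k^{alg})$ with $z_i-g\in\cU$ for all $i$ is open, non-empty and Galois invariant. Choose a neighborhood $\cW$ of $\eta$ in $\cG$ whose special fiber lies in this set. By Lemma \ref{L:unique}(2) there is $g\in\cW(R')$ with $R'$ non-zero, finite and free over $R$. The affine open subscheme $\cU_{R'}+g$ of $\cN_{R'}$ contains every point above $z$. Since $\cN_{R'}\to\cN$ is closed, $z$ has a quasi-compact open neighborhood $\cV$ with $\cV_{R'}\subseteq\cU_{R'}+g$. Then $\cV_{R'}$ is quasi-affine, and by faithfully flat descent $\cV$ is a quasi-affine scheme.
\end{proof}

\section{Abelian varieties and elliptic curves}
Let $A$ be an Abelian variety over $F$ and put $K=F^{alg}$. Let $H_\infty$ be the subgroup given by Fact \ref{F:groups}(3), and $p_\infty$ its generic type. Both are $F$-definable by uniqueness. They are Zariski dense, since $H_\infty$ contains the $\cO$-points of any model.

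\subsection{The maximal generically stable subgroup}
The existence of a semi-abelian scheme in (1) below is the semi-abelian reduction theorem; see \cite{KW} for general valuation rings. Our proof does not use that theorem but derives it from Fact \ref{F:groups}(3). A comparison of the two was suggested in \cite{HR}.

\begin{theorem}\label{T:abelian}
\begin{enumerate}
\item $H_\infty=\cA(\cO)$ for a semi-abelian scheme $\cA$ over $\cO_K$ with generic fiber $A_K$.
\item $A$ is generically stable if and only if $A_K$ extends to an Abelian scheme over $\cO_K$.
\item $A$ extends to a semi-abelian scheme over $R$ if and only if $p_\infty$ is split over $F$. For henselian $F$, this holds if and only if $p_\infty$ is finitely satisfiable in $F^{sh}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Fact \ref{F:orthonormal} and Theorem \ref{T:dictionary}, $H_\infty=\cA(\cO)$ for a model $\cA$ over $\cO_K$, which is then the largest. It remains the largest after localizing at any non-zero prime, by Lemma \ref{L:basechange}. These localizations have divisible value group and algebraically closed residue field. So by Proposition \ref{P:obstruction} no fiber of $\cA$ contains $\Ga$, and by Chevalley's structure theorem every fiber is semi-abelian.

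(2) If $A$ is generically stable then it is connected, being divisible. So $A$ is generically stable if and only if $H_\infty=A$. Now apply (1) and Theorem \ref{T:dictionary}(3).

(3) If $p_\infty$ is split, then $H_\infty$ comes from a model over $R$. Its base change is $\cA$, so it is semi-abelian. Conversely, the base change to $\cO_K$ of a semi-abelian model is maximal by Proposition \ref{P:compare}(3), so it is $\cA$. Then $p_\infty$ is split by Lemma \ref{L:generic}(2). The last statement is Proposition \ref{P:henselian}.
\end{proof}

\begin{remark}
By Lemma \ref{L:generic}(1), $K[V]^{p_\infty}$ is finitely generated whenever $V$ is the generic fiber of an affine neighborhood of $\eta$ in $\cA$. Lemma \ref{L:unique}(1), applied to $\cA$, says that $p_\infty$ satisfies condition $(\dagger)$ of \cite[Corollary 3.16]{Hal} over $K$. So both parts of \cite[Question 4.9]{Hal} have a positive answer.
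\end{remark}

\subsection{Elliptic curves}
The following removes the restriction on the residue characteristic from \cite[Theorem 5.21]{Hal} over an algebraically closed field. It also classifies the models up to isomorphism, as asked in \cite[Question 5.23]{Hal}. Our indexing runs in the opposite direction.

\begin{theorem}\label{T:elliptic}
Let $E$ be an elliptic curve over $K$. There are models $\cE_\gamma$ over $\cO_K$, for $0\leq\gamma\in\Gamma_K$, with the following properties.
\begin{enumerate}
\item $\cE_0$ is semi-abelian, and for $\gamma>0$ the special fiber of $\cE_\gamma$ is $\Ga$.
\item If $\gamma<\delta$, then $\cE_\delta(\cO)\subsetneq\cE_\gamma(\cO)$.
\item Every model of $E$ is isomorphic, as a model, to exactly one $\cE_\gamma$.
\item Every infinite connected generically stable subgroup of $E$ that is type-definable over $K$ equals some $\cE_\gamma(\cO)$.
\end{enumerate}
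\end{theorem}
\begin{proof}
Let $\cE_0$ be the largest model, fix a chart, and put $\cE_\gamma=(\cE_0)_c$ with $\val(c)=\gamma>0$. Theorem \ref{T:abelian} and Lemma \ref{L:small} give (1) and (2). If $\cG<\cE_0$, then by Proposition \ref{P:compare}(2) some $\cE_\gamma$ maps to $\cG$, non-trivially on special fibers. In dimension one this map of fibers is dominant, so $\cG=\cE_\gamma$ by Proposition \ref{P:compare}(1). This proves (3). A generically stable type on a curve is strongly stably dominated \cite[Lemma 8.1.4]{HL}, so (4) follows from (3), Fact \ref{F:orthonormal} and Proposition \ref{P:model}.
\end{proof}

\subsection{Existence of N\'eron models}
\begin{theorem}\label{T:neron abelian}
If $A$ extends to a semi-abelian scheme over $R_\fq$, then $A$ has a N\'eron model over $R$. If $\kappa(\fq)$ is perfect, the converse holds.
\end{theorem}
\begin{proof}
By Corollary \ref{C:extend}, a semi-abelian model over $R_\fq$ extends to a model $\cG$ over $R$. Then $\cG_{\widetilde F}$ is semi-abelian, and Theorem \ref{T:neron} applies.

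For the converse we may assume that $\fq\neq0$. Take $\cG$ as in Theorem \ref{T:neron}(3). Its fiber over the perfect field $\kappa(\fq)$ contains no copy of $\Ga$, so it is semi-abelian. The base change of $\cG$ to a valuation ring of $K$ dominating $R_\fq$ is therefore maximal, by Proposition \ref{P:compare}(3). It is a semi-abelian scheme by Theorem \ref{T:abelian}(1), applied to that valuation. Hence so is $\cG_{R_\fq}$.
\end{proof}

\begin{example}
Let $F=\mathbb C((s))((t))$ with the rank two valuation ring $R=\mathbb C[[s]]+t\,\mathbb C((s))[[t]]$. Then $R_\fq=\mathbb C((s))[[t]]$. Neither $y^2=x^3+s$ nor $y^2=x^3+t$ has semi-abelian reduction over $R$. The first curve has good reduction over $R_\fq$, so it has a N\'eron model over $R$. The second has additive reduction over $R_\fq$, so it has none.
\end{example}

\begin{remark}
The converse in Theorem \ref{T:neron abelian} needs the perfectness assumption. Suppose that $\m$ is not principal and that $k$ is imperfect of characteristic $l$. Let $L/F$ be a separable extension of degree $l$ whose residue extension $k'/k$ is purely inseparable of degree $l$, so that $\cO_L$ is finite and free over $R$. For an elliptic curve $\cE$ over $\cO_L$, the Weil restriction $\Res_{\cO_L/R}\cE$ is a model of the Abelian variety $A=\Res_{L/F}\cE_L$. Its special fiber $\Res_{k'/k}\cE_{k'}$ is not semi-abelian, but by adjunction it contains no copy of $\Ga$. So this model is the largest, and $A$ has a N\'eron model. A semi-abelian model would also be the largest, so $A$ has no such model.
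\end{remark}

\begin{thebibliography}{Stacks}

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 20, 24, 28, 32 (1964--1967).

\bibitem[EP]{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[GMP]{GMP} B. Green, M. Matignon and F. Pop, \emph{On valued function fields II. Regular functions and elements with the uniqueness property}, J. Reine Angew. Math. 412 (1990).

\bibitem[Hal]{Hal} Y. Halevi, \emph{Models of Abelian varieties over valued fields, using model theory}, arXiv:2303.15829.

\bibitem[HHM]{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

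\bibitem[HHS]{HHS} M. Hils, E. Hrushovski and P. Simon, \emph{Definable equivariant retractions in non-Archimedean geometry}, arXiv:2101.02619.

\bibitem[HL]{HL} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton University Press, 2016.

\bibitem[HR]{HR} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. 25 (2019), Paper 47.

\bibitem[KK]{KK} H. Knaf and F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[Kuh]{Kuh} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[KW]{KW} S. Kaib and A. Werner, \emph{Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models}, arXiv:2610.01354.

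\bibitem[L\"ut]{Lut} W. L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Ergeb. Math. Grenzgeb. (3) 61, Springer, 2016.

\bibitem[Nag]{Nag} M. Nagata, \emph{Finitely generated rings over a valuation ring}, J. Math. Kyoto Univ. 5 (1966).

\bibitem[Ray]{Ray} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
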